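\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\cov}{\mathrm{cov}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{Continuity and limit laws of blanket times for random walks on general sequences of graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andriopoulos showed that when random walks converge together with their local times, so do their $\eps$-blanket times, provided that the blanket time of the limit is almost surely continuous at $\eps$. He checked this proviso for some random spaces with a scale invariance. We prove that it always holds, for every $\eps\in(0,1)$ and every Hunt process on a compact space with jointly continuous local times. For continuous-time walks we show that the expected blanket time is in fact continuous in $\eps$ uniformly over all finite weighted graphs.

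We then drop the convergence of local times as well, and identify the limit laws of blanket times on the scale of the cover time for arbitrary sequences of graphs. These laws involve a deterministic function, read off from the Gaussian free field, which records the microscopic geometry lost in the limit. For a limit with fully supported measure and jointly continuous local times, the blanket times converge to that of the limiting process exactly when this function vanishes.
\end{abstract}

\section{Introduction}

The $\eps$-blanket time of a random walk on a finite graph is the first moment at which every vertex has received at least a fraction $\eps$ of its stationary share of the elapsed time. Winkler and Zuckerman \cite{WZ} introduced it and conjectured that its mean is comparable to the mean cover time. Ding, Lee and Peres \cite{DLP} proved the conjecture by comparing both with the maximum of the Gaussian free field (GFF). Ding \cite{Ding} and Zhai \cite{Zhai} made the comparison for the cover time asymptotically exact when hitting times are of smaller order.

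On critical random graphs and low-dimensional fractals, hitting and cover times have the same order, and the blanket time stays random in the limit. Its scaling limit was studied by Andriopoulos \cite{And}, whose paper is our starting point. Since then Noda \cite{Noda1,Noda2} has established the required convergence of local times under a metric entropy condition, extending \cite{CHK,Cro15}. Andriopoulos, Croydon, Margarint and M\'enard \cite{ACMM} have proved convergence of cover times when the limit is the Brownian continuum random tree.

To state the results, let $G$ be a finite connected graph with at least two vertices and positive edge weights $\mu_{xy}$. Put $\mu_x=\sum_y\mu_{xy}$, $m^G=\sum_x\mu_x$ and $\pi^G(x)=\mu_x/m^G$, and let $R_G$ be the effective resistance. The walk steps from $x$ to $y$ with probability $\mu_{xy}/\mu_x$, either at integer times or after exponential holding times of mean one. Its local time $L^G_t(x)$ is the time spent at $x$ before $t$, divided by $\mu_x$. For $\eps\in(0,1)$ set
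\[
\tau^G_{\bl}(\eps):=\inf\{t>0: m^GL^G_t(x)\ge\eps t\ \ \forall x\in V(G)\},\qquad
t^G_{\bl}(\eps):=\max_x\EE_x\tau^G_{\bl}(\eps),
\]
with $t$ an integer in discrete time. We write $\tau^G_{\cov}$ for the cover time and $t^G_{\cov}$ for its largest mean.

Next, let $(K,d)$ be a compact metric space with at least two points, let $\pi$ be a Borel probability measure of full support, and let $\rho\in K$. Let $X$ be a conservative Hunt process on $K$ which, under $\PP_\rho$, has jointly continuous local times $L_t(x)$, normalized by $\int_0^tf(X_s)\,ds=\int fL_t\,d\pi$. Symmetry is not required. Set
\[
\tau_{\bl}(\eps):=\inf\{t>0:L_t(x)\ge\eps t\ \ \forall x\in K\}.
\]
Throughout, $(G^n)$ is a sequence of graphs, $X^n$ is the walk on $G^n$ started from a root $\rho^n$, and $\alpha(n),\beta(n)$ are positive numbers with $\alpha(n)\beta(n)=m^{G^n}$. The following is what we use of the standing assumption of \cite{And}, in the form given by Lemma 2.2 of that paper.

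\begin{assum}\label{A1}
Fix $T>0$. We have $\beta(n)\to\infty$, and the processes can be coupled so that the following holds almost surely. The rescaled graphs and $K$ embed in a common metric space, in which $V(G^n)\to K$ in the Hausdorff distance, $X^n_{\beta(n)\cdot}\to X$ in the Skorohod topology on $[0,T]$, and
\[
\lim_{r\to0}\limsup_{n\to\infty}\sup_{\substack{y\in V(G^n),\,x\in K\\ d(x,y)<r}}\ \sup_{t\le T}\big|\alpha(n)L^{G^n}_{\beta(n)t}(y)-L_t(x)\big|=0.
\]
\end{assum}

Under this assumption, the main theorem of \cite{And} places the limit points of $\PP(\beta(n)^{-1}\tau_{\bl}^{G^n}(\eps)\le t)$ between $\PP_\rho(\tau_{\bl}(\eps)<t)$ and $\PP_\rho(\tau_{\bl}(\eps(1-\delta))\le t)$, for each $\delta\in(0,1)$. Convergence follows \emph{if} $\tau_{\bl}$ is almost surely continuous at $\eps$. That condition is verified in \cite{And} for particular random spaces, through the scaling of It\^o's excursion measure, a method which says nothing about a given deterministic space. Our first result removes the condition.

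\begin{theorem}\label{T1}
For every $\eps\in(0,1)$, the function $\tau_{\bl}$ is $\PP_\rho$-a.s.\ continuous at $\eps$, and $\PP_\rho(\tau_{\bl}(\eps)=t)=0$ for every $t\in[0,\infty)$. Under Assumption \ref{A1}, in discrete or continuous time,
\[
\lim_{n\to\infty}\PP\big(\beta(n)^{-1}\tau^{G^n}_{\bl}(\eps)\le t\big)=\PP_\rho\big(\tau_{\bl}(\eps)\le t\big)\qquad\text{for all }\eps\in(0,1),\ t\in[0,T].
\]
\end{theorem}

The remaining results are stated for continuous-time walks. The second one shows that continuity in $\eps$ is uniform over all graphs. It refines the comparison up to constants, for different values of $\eps$, that follows from \cite{DLP}.

\begin{theorem}\label{T2}
For every $\eps\in(0,1)$ and $\theta>0$ there is $\delta>0$ such that every finite connected weighted graph $G$ satisfies
\[
t^G_{\bl}(\eps+\delta)\le(1+\theta)\,t^G_{\bl}(\eps-\delta).
\]
\end{theorem}

We now discard Assumption \ref{A1}. Write $V_n=V(G^n)$, $\pi^n=\pi^{G^n}$ and $R_n=\alpha(n)R_{G^n}$. Let $\eta$ be a centred Gaussian field on $V_n$ with $\EE(\eta_x-\eta_y)^2=R_n(x,y)/2$, and for non-empty $A\subseteq V_n$ put
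\[
w(A):=\EE\max_{x\in A}\eta_x .
\]

\begin{assum}\label{A2}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The spaces $(V_n,R_n)$ embed isometrically in a compact metric space, in which $V_n$ converges in the Hausdorff distance to a compact set $(K,R)$, $\pi^n\to\pi$ weakly and $\rho^n\to\rho$. Here $K$ may be a point, and $\pi$ need not have full support.
\item The variables $\beta(n)^{-1}\tau_{\cov}^{G^n}$ are tight in $(0,\infty)$.
\item With $B_n(x,r):=V_n\cap B(x,r)$, for every $x\in K$,
\[
h(x):=\lim_{r\to0}\liminf_{n\to\infty}w(B_n(x,r))=\lim_{r\to0}\limsup_{n\to\infty}w(B_n(x,r)).
\]
\end{enumerate}
\end{assum}

Up to subsequences this puts no restriction on the graphs. If $\beta(n)=t_{\cov}^{G^n}$, then $w(V_n)$ is of order one by \cite{DLP}, and Lemma \ref{Lassum} shows that \emph{every} sequence has a subsequence satisfying (i) and (iii). Condition (ii) is then automatic unless $\pi$ is a point mass away from $\rho$, and in that case it holds after moving the roots.

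The function $h$ is an analogue, for sequences, of the oscillation function of It\^o and Nisio \cite{IN}. The limit $(K,R,\pi,\rho)$ carries local times $L_t(x)$, described in Section \ref{Slimit}. When $\pi$ has full support, they are those of the usual process associated with a resistance metric.

\begin{theorem}\label{T3}
Suppose that Assumption \ref{A2} holds. There is a countable set $K_0\subseteq K$ such that, for every $\eps\in(0,1)$,
\[
\beta(n)^{-1}\tau^{G^n}_{\bl}(\eps)\longrightarrow
\tau^h(\eps):=\inf\big\{t>0:\sqrt{L_t(x)}\ge\sqrt{\eps t}+h(x)\ \ \forall x\in K_0\big\}.
\]
The convergence holds in distribution, jointly for finitely many values of $\eps$, and for all positive moments. The function $\tau^h$ is a.s.\ continuous at each fixed $\eps$. If $L$ is jointly continuous, $K_0$ may be replaced by $K$.
\end{theorem}

\begin{corollary}\label{C4}
Suppose that Assumption \ref{A2}\textup{(i)} holds, that $K$ has at least two points, that $\pi$ has full support, and that the process associated with $(K,R,\pi)$ has jointly continuous local times from every starting point. The following are equivalent.
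\begin{enumerate}[label=\textup{(\alph*)}]
\item $\beta(n)^{-1}\tau^{G^n}_{\bl}(\eps)\to\tau_{\bl}(\eps)$ in distribution for some $\eps\in(0,1)$.
\item The same convergence holds for every $\eps\in(0,1)$.
\item $\lim_{r\to0}\limsup_{n\to\infty}\max_{x\in V_n}w(B_n(x,r))=0$.
\end{enumerate}
\end{corollary}

The distributional statements of Theorem \ref{T3} and Corollary \ref{C4} pass to discrete time when $\alpha(n)\log|V_n|=o(\min_x\mu_x)$; see Section \ref{Sdisc}. The proof of Theorem \ref{T2} uses compactness and gives no explicit $\delta$. The endpoint $\eps=0$ is not considered.

One idea underlies all three theorems. At the blanket time some ball has received strictly more than its required share. Excursions confined to that ball advance the clock without changing any local time outside it. Their total duration has no atoms, and this rules out a tangency between the minimal local time and the line $\eps t$. When $h\ne0$, such a ball may fail to exist at one deterministic time. To handle that time we use a converse, up to a constant factor, of the stochastic domination of Lupu and Zhai (Lemma \ref{Lconv}).

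The paper is arranged as follows. Section \ref{Sprelim} collects estimates on finite networks. In Section \ref{Scont} we prove Theorems \ref{T1} and \ref{T2}, and in Section \ref{Sscal} we prove Theorem \ref{T3} and Corollary \ref{C4}. Section \ref{Sex} contains examples.

\section{Local times and Gaussian free fields}\label{Sprelim}

A \emph{network} is a finite connected graph on a vertex set $V$, with conductances $c_{xy}$ and a positive probability measure $\pi$. Its chain jumps from $x$ to $y$ at rate $c_{xy}/\pi(x)$. The local time $L_t(x)$ is the time spent at $x$ divided by $\pi(x)$, so that $\pi(L_t):=\sum_x\pi(x)L_t(x)=t$. We write $R$ for the effective resistance and $D$ for the diameter of $(V,R)$. The continuous-time walk $X^n_{\beta(n)\cdot}$ is the chain of a network with resistance $R_n$ and measure $\pi^n$. Its local times are $\alpha(n)L^{G^n}_{\beta(n)t}$.

\subsection{Excursion estimates}

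Let $H_z$ be the hitting time of $z$, and let $\sigma_z(u):=\inf\{t:L_t(z)>u\}$. We use the following standard facts. The excursions from $z$, indexed by $L(z)$, form a Poisson point process independent of the path before $H_z$. Those that meet a set $J\not\ni z$ occur at rate $1/R(z,J)$. Started from $x\neq z$, the variable $L_{H_z}(x)$ is exponential with mean $R(z,x)$. Consequently
\[
L_{\sigma_z(u)}=L_{H_z}+\ell^z_u,
\]
where $\ell^z$ is a L\'evy process in $\mathbb R_+^V$ independent of $L_{H_z}$. For $x\ne z$, its coordinate $\ell^z(x)$ is compound Poisson with rate $1/R(z,x)$ and exponential jumps of mean $R(z,x)$. Thus $\ell^z_u(x)$ has mean $u$ and variance $2uR(z,x)$. Below, the starting point is arbitrary unless it is indicated.

\begin{lemma}\label{Lelem}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\EE_\rho\sup_{t\le\sigma_\rho(u)}|L_t(x)-L_t(y)|\le R(x,y)+\sqrt{8uR(x,y)}$.
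\item $\EE L_s(z)\le r+s/\pi(B(z,r))$ for all $r,s>0$.
\item Under $\PP_z$, let $S$ be the starting time of the first excursion from $z$ that meets a non-empty set $J\not\ni z$. Then $S$ is independent of $(X_{S+t})_{t\ge0}$, and for every interval $I$ and every $r>0$,
\[
\PP_z(S\in I)\le\frac{r+|I|/\pi(B(z,r))}{R(z,J)} .
\]
\item If $z\ne z'$ and $0<s<b\wedge b'$, then $\PP(\exists t:|L_t(z)-b|<s,\ |L_t(z')-b'|<s)\le4s/R(z,z')$.
\item If every point of $J$ is at distance at least $r$ from $z$, and $J$ is covered by $N$ balls of radius $r/4$ centred in $J$, then $R(z,J)\ge r/(4N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The variable $U=L_{\sigma_\rho(u)}(x)$ has mean $u$ and is a stopping time for $(\mathcal F_{\sigma_x(v)})_{v\ge0}$. By monotonicity, the supremum is at most $L_{H_x}(y)+\sup_{v\le U}|\ell^x_v(y)-v|$. Apply Doob's $L^2$ inequality.

(b) For every $y$ we have $\EE L_s(z)\le R(y,z)+\EE_yL_s(z)$. Average over $y\in B(z,r)$, using $\sum_y\pi(y)\EE_yL_s(z)=s$.

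(c) Independence follows by splitting the Poisson process according to whether an excursion meets $J$. The compensation formula gives $R(z,J)\PP_z(S\in I)=\EE_z\int_I\mathbf 1_{\{t\le S\}}\,dL_t(z)$. Now use (b) and the Markov property.

(d) On this event, either an excursion from $z$ with index in $(b-s,b+s]$ hits $z'$, or $|L_{\sigma_z(b-s)}(z')-b'|<s$. The first alternative has probability at most $2s/R(z,z')$. So has the second. Indeed, the variable in it is a sum of an independent random number of independent exponentials of mean $R(z,z')$, so its density on $(0,\infty)$ is at most $1/R(z,z')$.

(e) For each centre $y_j$ let $f_j$ be the voltage with $f_j(z)=1$ and $f_j(y_j)=0$. Its energy is at most $1/r$, so $f_j\le1/2$ on $B(y_j,r/4)$. The function $(2\min_jf_j-1)_+$ equals $1$ at $z$, vanishes on $J$ and has energy at most $4N/r$.
\end{proof}

Integrating (a) shows that, for any coupling $\Gamma$ of probability measures $\nu,\nu'$ on $V$,
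\begin{equation}\label{clock}
\EE_\rho\sup_{t\le\sigma_\rho(u)}|\nu(L_t)-\nu'(L_t)|\le\int\big(R+\sqrt{8uR}\big)\,d\Gamma .
\end{equation}
In particular $\EE_\rho|\sigma_\rho(u)-u|\le D+\sqrt{8uD}$.

\subsection{Minimal local times}

Fix $z\in V$ and write $\ell=\ell^z$. Let $\eta$ be the centred Gaussian field, independent of the chain, with $\eta_z=0$ and $\EE(\eta_x-\eta_y)^2=R(x,y)/2$. The quantity $w(A)=\EE\max_A\eta$ does not depend on $z$. Considering two points shows that $D\le13\,w(V)^2$. If all points of $A$ are within distance $r$ of $z$, Gaussian concentration gives
\begin{equation}\label{conc}
\PP\big(\pm(\max\nolimits_A\eta-w(A))>s\big)\le e^{-s^2/r},\qquad s>0.
\end{equation}
We refer to \cite{LT} for the standard Gaussian inequalities. We also use the generalized second Ray--Knight theorem \cite{EKMRS}, and the coordinatewise stochastic domination of Lupu \cite{Lupu} and Zhai \cite[Theorem 3.1]{Zhai}. In our normalization they read
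\begin{align}
(\ell_u(x)+\eta_x^2)_{x\in V}&\overset{(d)}{=}\big((\sqrt u+\eta_x)^2\big)_{x\in V},\label{RK}\\
\big(\sqrt{\ell_u(x)}\big)_{x\in V}&\preceq\big((\sqrt u+\eta_x)_+\big)_{x\in V}.\label{dom}
\end{align}
The next lemma is the argument of \cite{DLP} for the upper bound on blanket times.

\begin{lemma}\label{Ltail}
If $w(V)\le W$ and $\gamma\in(0,1/2)$, then
\[
\PP\big((1-2\gamma)u\le\ell_u\le(1+\gamma)^2u\text{ on }V\big)\ge1-4\exp\big(-(\gamma\sqrt u-W)_+^2/(13W^2)\big).
\]
Hence, uniformly over such networks and their starting points, the $\eps$-blanket time has an exponential tail for each $\eps<1$, and $\max_VL_T$ is tight for each $T$.
\end{lemma}

\begin{proof}
By \eqref{RK}, each of the events $\{(1-\gamma)^2u\le\ell_u+\eta^2\le(1+\gamma)^2u\text{ on }V\}$ and $\{\max\eta^2\le\gamma^2u\}$ fails with probability at most $\PP(\max|\eta|>\gamma\sqrt u)$. Apply \eqref{conc}. For the consequences, let $z$ be the starting point, note that $\sigma_z(u)=\pi(\ell_u)$, and take $\gamma$ with $1-2\gamma\ge\eps(1+\gamma)^2$.
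\end{proof}

The following is a local version, uniform in time, of the comparison used in \cite{Ding,Zhai}.

\begin{lemma}\label{Lcell}
Let $A\ni z$ lie within distance $r$ of $z$. For $s,U>0$, with probability at least $1-5\lceil\sqrt U/s\rceil e^{-s^2/r}$,
\[
\Big|\min_A\sqrt{L_t}-\big(\sqrt{L_t(z)}-w(A)\big)_+\Big|\le3s\qquad\text{for all $t$ with }L_t(z)\le U.
\]
\end{lemma}

\begin{proof}
Fix $u$, and let $x^*$ minimize $\ell_u$ on $A$. It is independent of $\eta$ and of $L_{H_z}$. Hence
\[
\PP(|\eta_{x^*}|>s)\le2e^{-s^2/r},\qquad \PP(L_{H_z}(x^*)>s^2)\le e^{-s^2/r}.
\]
By \eqref{dom} and \eqref{conc}, $\min_A\sqrt{\ell_u}\le(\sqrt u-w(A))_++s$ outside an event of probability at most $e^{-s^2/r}$. By \eqref{RK} and \eqref{conc}, outside another such event,
\[
\min_A\sqrt{\ell_u}+|\eta_{x^*}|\ge\min_A\sqrt{\ell_u+\eta^2}\ge\sqrt u-w(A)-s .
\]
So the required inequality holds at $t=\sigma_z(u)$, with $2s$ in place of $3s$, except with probability at most $5e^{-s^2/r}$. Apply this to $u=(ks)^2$ for $1\le k\le\lceil\sqrt U/s\rceil$, and use monotonicity in $t$.
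\end{proof}

The error in Lemma \ref{Lcell} is too large for one step of our argument. There we need a bound in the direction opposite to \eqref{dom} with no loss in the threshold.

\begin{lemma}\label{Lconv}
Let $A$ lie within distance $r$ of $z$, and let $0<b<u$. Then
\[
\PP\big(\min_A\ell_u<b\big)\le2\Big(1+\exp\Big(\frac12\sqrt{\frac ub}+\frac r{16b}\Big)\Big)\,\PP\big(\max_A\eta>\sqrt u-\sqrt b\big).
\]
\end{lemma}

\begin{proof}
Write $\eta_x=\langle g,e_x\rangle$ with $g$ a standard Gaussian vector, so that $|e_x|^2\le r/2$ on $A$. Put $y=\sqrt u-\sqrt b$, $\kappa=1/(2\sqrt b)$ and
\[
f(g)=\max_{x\in A}\big(\langle g,e_x\rangle+\kappa|e_x|^2\big).
\]
Given $\ell_u$, its minimizer $x^*$ on $A$ satisfies $\eta_{x^*}^2\le|e_{x^*}|^2$ with probability at least $1/2$. Using \eqref{RK}, the symmetry of $\eta$ and $\sqrt{b+v}\le\sqrt b+\kappa v$, we get
\[
\tfrac12\PP\big(\min_A\ell_u<b\big)\le\PP\big(\exists x\in A:(\sqrt u-\eta_x)^2<b+|e_x|^2\big)\le\PP(f(g)>y).
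\]
Let $x(g)$ be the first maximizer in the definition of $f(g)$, and let $\Phi(g)=g+\kappa e_{x(g)}$. Since $\langle e_{x(g)}-e_{x(g')},g-g'\rangle\ge0$, the map $\Phi$ is injective. It is a translation on each of finitely many sets, so it preserves Lebesgue measure.

Let $E=\{f>y,\ \max_A\eta\le y\}$. Then $\Phi(E)\subseteq\{\max_A\eta>y\}$. For $g\in E$, the Gaussian density at $\Phi(g)$ is at least $e^{-\kappa y-\kappa^2r/4}$ times the density at $g$. Therefore $\PP(E)\le e^{\kappa y+\kappa^2r/4}\,\PP(\max_A\eta>y)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Lout}
Let $w(V)\le W$, let $J\not\ni z$ be non-empty, and let $0<a<b$ and $u>0$. Then
\[
\PP\big(a<\min_JL_{\sigma_z(u)}\le b\big)\le\frac{C(a,W)}{R(z,J)}\Big(\frac ba-1\Big),
\]
where $C(a,W)$ is non-decreasing in $a$.
\end{lemma}

\begin{proof}
Let $\Theta(a)=\max_{x\in J}\sigma_x(a)$ and $\Lambda(a)=L_{\Theta(a)}(z)$. We have $\Lambda(a)\le v$ whenever $\min_V\ell_v>a$, so $\EE\Lambda(a)\le C(a,W)$ by Lemma \ref{Ltail}.

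The chain is at $x$ at time $\sigma_x(b)$. Hence the events
\[
E_x=\{\Theta(b)=\sigma_x(b)\}=\{L_{H_x}+\ell^x_b>b\text{ on }J\setminus\{x\}\},\qquad x\in J,
\]
form a partition. Since $\ell^x$ is a L\'evy process independent of $L_{H_x}$, we have $\EE[\ell^x_a\mid\ell^x_b,L_{H_x}]=(a/b)\ell^x_b$. Thus
\[
\EE\Lambda(a)\ge\sum_{x\in J}\EE[L_{\sigma_x(a)}(z);E_x]\ge\frac ab\sum_{x\in J}\EE[L_{\sigma_x(b)}(z);E_x]=\frac ab\,\EE\Lambda(b).
\]
On the event in the statement, $\Theta(a)\le\sigma_z(u)$, while $\Theta(b)$ is no earlier than the first visit to $J$ after $\sigma_z(u)$. The local time gained at $z$ before that visit has conditional mean $R(z,J)$. So $R(z,J)$ times the probability of the event is at most $\EE\Lambda(b)-\EE\Lambda(a)\le(b/a-1)\EE\Lambda(a)$.
\end{proof}

\section{Continuity of blanket times}\label{Scont}

\subsection{Proof of Theorem \ref{T1}}

In this subsection $X$ is the Hunt process of Theorem \ref{T1}, and Section \ref{Sprelim} is not used. By joint continuity,
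\begin{equation}\label{occ}
L_{t+s}(x)-L_t(x)=\lim_{k\to\infty}\frac1{\pi(B(x,1/k))}\int_t^{t+s}\mathbf 1_{B(x,1/k)}(X_v)\,dv .
\end{equation}
So the increments of $L$ after a given time are a measurable function of the shifted path. Moreover, $L(x)$ does not grow while $X$ stays at a positive distance from $x$.

Fix $z\in K$ and $r>0$ such that $J=\{x:d(z,x)\ge2r\}$ is non-empty. Define
\[
\sigma_v=\inf\{t:L_t(z)>v\},\qquad\zeta_v=\inf\{t\ge\sigma_v:d(z,X_t)>r\}.
\]
On $\{\sigma_v<\infty\}$, right-continuity and \eqref{occ} give $X_{\sigma_v}=z$, and $L_t|_J$ is constant for $t$ between $\sigma_v$ and $\zeta_v$.

\begin{lemma}\label{Lins}
For every measurable $\Psi:C(J)\times D(\mathbb R_+,K)\to[-\infty,\infty]$ and Lebesgue-a.e.\ $v>0$,
\[
\PP_\rho\big(\zeta_v<\infty,\ \zeta_v=\Psi(L_{\zeta_v}|_J,X_{\zeta_v+\cdot})\big)=0.
\]
\end{lemma}

\begin{proof}
Let $\zeta=\inf\{t:d(z,X_t)>r\}$ and $p(l,c)=\PP_z(\zeta<\infty,\ \Psi(l,X_{\zeta+\cdot})-\zeta=c)$. For each $l$, only countably many $c$ have $p(l,c)>0$. By the strong Markov property, the probability in the statement equals $\EE_\rho[p(L_{\sigma_v}|_J,\sigma_v);\sigma_v<\infty]$.

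Fix a path. Every finite $\sigma_v$ lies in a non-degenerate interval on which $t\mapsto L_t|_J$ is constant. Hence $L_{\sigma_v}|_J$ takes only countably many values as $v$ varies. On the other hand $v\mapsto\sigma_v$ is injective where it is finite, because $L_{\sigma_v}(z)=v$. So $p(L_{\sigma_v}|_J,\sigma_v)=0$ for all but countably many $v$. Fubini's theorem completes the proof.
\end{proof}

\begin{proposition}\label{Pcross}
Fix $\eps\in(0,1)$, and write $\tau=\tau_{\bl}(\eps)$ and $m_t=\min_KL_t$. Almost surely $\tau>0$ and $\tau=\inf\{t>0:m_t>\eps t\}$. Moreover, $\PP_\rho(\tau=t_0)=0$ for every finite $t_0$.
\end{proposition}

\begin{proof}
The process initially stays near $\rho$, so $m_t=0$ for small $t$, and $\tau>0$. Suppose that $\tau<\infty$. Then $m_\tau=\eps\tau$, and $m_t<\eps t$ on $(0,\tau)$. Since $\int L_\tau\,d\pi=\tau>\eps\tau$, we can find a point $z$ in a fixed countable dense set, a rational $r>0$ and a neighbourhood $I$ of $\tau$ such that
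\[
L_t(x)>\eps t\qquad\text{whenever }t\in I\text{ and }d(z,x)\le2r .
\]
The corresponding set $J$ is non-empty. For $t\in I$, the numbers $m_t-\eps t$ and $\min_JL_t-\eps t$ have the same sign. In particular
\begin{equation}\label{first}
\min_JL_t<\eps\tau=\min_JL_\tau\qquad\text{for all }t<\tau .
\end{equation}
For $0<v<L_\tau(z)$ we have $\sigma_v<\tau$, and \eqref{first} then forces $\zeta_v<\tau$.

Put $F_v(s)=\min_JL_{\zeta_v+s}$, which is a measurable function of $(L_{\zeta_v}|_J,X_{\zeta_v+\cdot})$. If $m_t\le\eps t$ on a right neighbourhood of $\tau$, then $\min_JL_t-\eps t$ has a local maximum at $\tau$ with value zero. For some rationals $0<q<q'$ we then have
\[
\zeta_v=\eps^{-1}\max_{s\in[q,q']}\big(F_v(s)-\eps s\big).
\]
If $\tau=t_0$, then \eqref{first} gives
\[
\zeta_v=t_0-\inf\{s\ge0:F_v(s)\ge\eps t_0\}.
\]
As $z,r,q,q'$ vary, these are countably many events of the type in Lemma \ref{Lins}. There is therefore a countable dense set of values of $v$ for which all of them are null. This set meets $(0,L_\tau(z))$, which proves both claims.
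\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
As $\delta\downarrow0$, the times $\tau_{\bl}(\eps-\delta)$ increase to a positive limit $t$. If $t$ is finite, then $m_t\ge\eps t$. This proves left-continuity. If $m_t>\eps t$, then $\tau_{\bl}(\eps+\delta)\le t$ for small $\delta$. So Proposition \ref{Pcross} gives right-continuity, as well as the absence of atoms.

Under Assumption \ref{A1}, almost surely $\alpha(n)\min L^{G^n}_{\beta(n)s}\to m_s$ uniformly on $[0,T]$. By the convergence of paths there is a random $s_0>0$ such that, for large $n$, the walk $X^n$ stays near $\rho$ up to time $\beta(n)s_0$ and so has not covered $G^n$.

Fix $t\le T$. If $\tau>t$, then $m_s-\eps s$ is negative and bounded away from zero on $[s_0,t]$, so eventually $\tau^{G^n}_{\bl}(\eps)>\beta(n)t$. If $\tau<t$, then $m_s>\eps s$ on some open subinterval of $(0,t)$, so eventually $\tau^{G^n}_{\bl}(\eps)\le\beta(n)t$. The event $\{\tau=t\}$ is null, and bounded convergence finishes the proof.
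\end{proof}

\subsection{Continuity along sequences of graphs}

From now on we work with the rescaled continuous-time chains on $(V_n,R_n,\pi^n)$. We write $L^n$ for their local times, $m^n_t=\min_{V_n}L^n_t$ and $\tau_n(\eps)=\beta(n)^{-1}\tau_{\bl}^{G^n}(\eps)$. Under Assumption \ref{A2}(i) we fix, for each $x\in K$, vertices $x^n\to x$, taking the roots when $x=\rho$.

\begin{lemma}\label{Lassum}
Let \textup{(i)--(iii)} denote the parts of Assumption \ref{A2}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w(V_n)$ is bounded, then \textup{(i)} and \textup{(iii)} hold along a subsequence.
\item If \textup{(i)} holds and $w(V_n)\to\infty$, the rescaled cover times tend to infinity in probability.
\item If \textup{(i)} holds, $w(V_n)$ is bounded away from $0$ and $\infty$, and $\pi$ is not a point mass at a point other than $\rho$, then \textup{(ii)} holds.
\end{enumerate}
\end{lemma}

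\begin{proof}
(a) The diameters are bounded. By Sudakov's inequality, $V_n$ is covered by $e^{C/r}$ balls of radius $r$. The compactness theorems of Gromov and Prokhorov give (i) along a subsequence. Pass to a further subsequence along which $w(V_n\cap O)$ converges for every set $O$ that meets $K$ and belongs to a countable base of the ambient space. Since $w$ is monotone, (iii) follows.

(b) By \eqref{dom}, the chain covers $V_n$ by time $\sigma_{\rho^n}(u)$ with probability at most $\PP(\max\eta<\sqrt u)$, which tends to zero by \eqref{conc}. By \eqref{clock}, $\sigma_{\rho^n}(u)\to\infty$ in probability as $u\to\infty$, uniformly in $n$.

(c) Tightness at infinity follows from Lemma \ref{Ltail}. If $K$ is a point, the diameters tend to zero and $\sigma_{\rho^n}(u)\to u$ in probability. The argument for (b), with $\sqrt u<\inf_nw(V_n)$, then gives tightness at zero.

Otherwise there are distinct $z,z'\in K$ such that either both lie in $\supp\pi$, or $z=\rho\in\supp\pi$. To cover $V_n$, the chain must travel from the first of $z^n,z'^n$ that it visits to the other. In doing so it gains, at the former, an exponential local time whose mean tends to $R(z,z')>0$. But for $x\in\supp\pi$, Lemma \ref{Lelem}(b) gives $\lim_{s\to0}\limsup_n\EE L^n_s(x^n)=0$. Tightness at zero follows.
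\end{proof}

Suppose now that Assumption \ref{A2} holds. By Lemma \ref{Lassum}(b), $W:=\sup_nw(V_n)<\infty$. The function $h$ is upper semicontinuous with values in $[0,W]$. Lemmas \ref{Ltail} and \ref{Lcell} show that, for $x\in K$ and $s,T>0$,
\begin{equation}\label{local}
\lim_{r\to0}\limsup_{n\to\infty}\PP\Big(\sup_{t\le T}\Big|\min_{B_n(x,r)}\sqrt{L^n_t}-\big(\sqrt{L^n_t(x^n)}-h(x)\big)_+\Big|>s\Big)=0.
\end{equation}
If $p_k$ are finitely supported probability measures on $K$ that converge weakly to $\pi$, then \eqref{clock} gives
\begin{equation}\label{clock2}
\lim_{k\to\infty}\limsup_{n\to\infty}\PP\Big(\sup_{t\le T}\Big|t-\sum_xp_k(x)L^n_t(x^n)\Big|>s\Big)=0 .
\end{equation}
The next proposition is the main step towards Theorems \ref{T2} and \ref{T3}.

\begin{proposition}\label{Pmain}
Under Assumption \ref{A2}, for every $\eps\in(0,1)$ and every positive sequence $\delta_n\to0$,
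\[
\tau_n(\eps+\delta_n)-\tau_n(\eps-\delta_n)\to0\qquad\text{in probability.}
\]
\end{proposition}

\begin{proof}
Put $t_n=\tau_n(\eps-\delta_n)$. These variables are tight in $(0,\infty)$. Suppose that the claim fails. After passing to a subsequence, there are $\theta,p\in(0,1)$ such that the events
\[
E_n=\{\tau_n(\eps+\delta_n)>t_n+\theta\}
\]
have probability at least $p$. Let $\QQ_n=\PP(\,\cdot\mid E_n)$. As $\QQ_n\le\PP/p$, the statements \eqref{local} and \eqref{clock2} also hold under $\QQ_n$.

\medskip\noindent\emph{Step 1: for every $z\in\supp\pi$,}
\begin{equation}\label{active}
\Delta_n:=\sqrt{L^n_{t_n}(z^n)}-h(z)-\sqrt{\eps t_n}\longrightarrow0\qquad\text{in $\QQ_n$-probability.}
\end{equation}
We have $m^n_{t_n}\ge(\eps-\delta_n)t_n$, and $t_n$ is bounded away from zero in probability. By \eqref{local}, the negative part of $\Delta_n$ therefore tends to zero. It remains to show that $\PP(E_n,\Delta_n\ge5\gamma)\to0$ for each $\gamma>0$.

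Take $T,U$ large and then $r$ small. At an arbitrarily small cost in probability, we may assume that $t_n\le T$, that $L^n_T(z^n)\le U$, and that the supremum in \eqref{local}, for $x=z$, is at most $\gamma$. Let $k$ be the integer with $k\gamma<\sqrt{L^n_{t_n}(z^n)}\le(k+1)\gamma$. It takes boundedly many values, so we may treat each separately. Put $\sigma=\sigma_{z^n}(k^2\gamma^2)$. On our event, $0<\sigma<t_n$ and
\[
\min_{B_n(z,r)}\sqrt{L^n_\sigma}\ge k\gamma-h(z)-\gamma\ge\sqrt{\eps t_n}+3\gamma .
\]
Let $\theta'=\theta\wedge\gamma^2$. For large $n$ it follows that $L^n_t>(\eps+\delta_n)t$ on $B_n(z,r)$ for all $t\in[\sigma,t_n+\theta']$. Since $E_n$ occurs, the set $J=V_n\setminus B_n(z,r)$ is non-empty, and
\begin{equation}\label{tangent}
\min_JL^n_t<(\eps+\delta_n)t\quad\text{for }t\in[\sigma,t_n+\theta'],\qquad\min_JL^n_{t_n}\ge(\eps-\delta_n)t_n .
\end{equation}

Let $\sigma+S$ be the starting time of the first excursion from $z^n$ after $\sigma$ that meets $J$. The local times on $J$ are constant during $[\sigma,\sigma+S]$. If we had $t_n\le\sigma+S$, the $(\eps-\delta_n)$-blanket condition would already hold at time $\sigma<t_n$. Hence $t_n>\sigma+S$, and there is an integer $1\le j\le T/\theta'+1$ with $t_n\le\sigma+S+j\theta'\le t_n+\theta'$. By \eqref{tangent},
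\[
|\eps S-\Psi_j|\le\delta_n(T+1),\qquad\text{where }\ \Psi_j=\max_{0\le s\le j\theta'}\Big(\min_JL^n_{\sigma+S+s}-\eps(\sigma+s)\Big).
\]
For fixed $k$ and $j$, the variable $\Psi_j$ depends only on the path before $\sigma$ and on the path shifted by $\sigma+S$. Under $\PP$ it is therefore independent of $S$. By Lemma \ref{Lelem}(c), for every $r'>0$,
\[
\PP\big(|\eps S-\Psi_j|\le\delta_n(T+1)\big)\le\frac1{R_n(z^n,J)}\Big(r'+\frac{2\delta_n(T+1)}{\eps\,\pi^n(B(z^n,r'))}\Big).
\]
By Lemma \ref{Lelem}(e), $R_n(z^n,J)$ is bounded away from zero for large $n$. So is $\pi^n(B(z^n,r'))$, because $z\in\supp\pi$. Letting $n\to\infty$ and then $r'\to0$ proves \eqref{active}.

\medskip\noindent\emph{Step 2: under $\QQ_n$, the times $t_n$ converge in probability to a constant $t_0>0$.}
Choose finitely supported probability measures $p_k$ on $\supp\pi$ such that $p_k\to\pi$ weakly, $p_k(h)\to\pi(h)$ and $p_k(h^2)\to\pi(h^2)$. Almost every sequence of empirical measures of $\pi$ has these properties. From \eqref{clock2} and \eqref{active},
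\[
\int\big(\sqrt\eps+h/\sqrt{t_n}\big)^2\,d\pi\longrightarrow1\qquad\text{in $\QQ_n$-probability.}
\]
Since $\eps<1$, the function $h$ is not $\pi$-a.e.\ zero. The integral is then a strictly decreasing continuous function of $t_n$ with range $(\eps,\infty)$. Hence $t_n$ converges to the unique $t_0$ at which it equals $1$.

\medskip\noindent\emph{Step 3: $\pi$ is a point mass.}
Suppose that $z,z'$ are distinct points of $\supp\pi$. By Steps 1 and 2, both $L^n_{t_n}(z^n)$ and $L^n_{t_n}(z'^n)$ converge in $\QQ_n$-probability to positive constants. Lemma \ref{Lelem}(d) gives $p\le4s/R(z,z')$ for every small $s$, which is impossible.

\medskip
We are left with $\pi=\delta_z$. Put $a=\eps t_0$ and $h_0=h(z)$. By Steps 1 and 2, $h_0=\sqrt{t_0}-\sqrt a$, and $L^n_{t_n}(z^n)\to t_0$ in $\QQ_n$-probability. Write $\sigma(u)=\sigma_{z^n}(u)$ and $\ell=\ell^{z^n}$. Then
\begin{equation}\label{level}
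\QQ_n\big(m^n_{\sigma(u)}>a'\big)\to1\qquad\text{for all }u>t_0\text{ and }0<a'<a.
\end{equation}
Also $\sigma(u)\to u$ in probability. This follows from \eqref{clock} and the bound $\EE H_{z^n}\le\int R_n(z^n,\cdot)\,d\pi^n\to0$.

Pin $\eta$ at $z^n$. Let $A^n_k=\{x\in V_n:R_n(z^n,x)\le1/k\}$ and $\xi^n_k=\max_{A^n_k}\eta$. Along a further subsequence, $(\xi^n_k)_{k\ge1}$ converges in distribution to a non-increasing sequence $(\xi_k)_{k\ge1}$.

\medskip\noindent\emph{Step 4: $\PP(\xi_k\le h_0)\to1$ as $k\to\infty$.}
We first check that $\PP(\xi_1\le h_0)>0$. Let $D$ bound the diameters. If $\rho^n\ne z^n$, add to the excursions that make up $\ell_u$ one independent excursion conditioned to hit $\rho^n$. That excursion contains a walk from $\rho^n$ to $z^n$, so the resulting local times stochastically dominate $L^n_{\sigma(u)}$. The law of the enlarged collection has density $N/\EE N$ with respect to the original law, where $N$ is the Poisson number of excursions hitting $\rho^n$. As $\EE N\ge u/D$, the Cauchy--Schwarz inequality and \eqref{dom} give
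\[
\PP\big(m^n_{\sigma(u)}>a'\big)^2\le\Big(1+\frac Du\Big)\PP\big(\min_{V_n}\ell_u>a'\big)\le\Big(1+\frac Du\Big)\PP\big(\xi_1^n\le\sqrt u-\sqrt{a'}\big).
\]
The first inequality is trivial if $\rho^n=z^n$. Use \eqref{level} and let $n\to\infty$, then $u\downarrow t_0$ and $a'\uparrow a$. This gives $\PP(\xi_1\le h_0)\ge p^2/(1+D/t_0)$.

Now write $\eta=\eta'+\eta''$, where $\eta'$ is the harmonic extension of the values of $\eta$ on $A^n_k$. By the Markov property of the GFF, $\eta'$ and $\eta''$ are independent. Each $\eta'_x$ is a convex combination of values on $A^n_k$, so its variance is at most $1/k$. The Gaussian Poincar\'e inequality gives $\mathrm{Var}(\xi^n_1\mid\eta'')\le1/k$, while $\xi^n_k$ is a function of $\eta'$. For bounded $1$-Lipschitz $\psi$, and continuous $\chi$ with $|\chi|\le1$, we obtain in the limit
\[
|\mathrm{Cov}(\psi(\xi_1),\chi(\xi_k))|\le2/\sqrt k .
\]
By bounded convergence this extends to $\chi=\mathbf 1_{(-\infty,h_0]}$. Letting $k\to\infty$ shows that the increasing union $\bigcup_k\{\xi_k\le h_0\}$ is independent of $\xi_1$. It contains the non-null event $\{\xi_1\le h_0\}$, so it has probability one.

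\medskip\noindent\emph{Step 5: contradiction.}
Let $C$ bound the constant of Lemma \ref{Lconv} over $u\le t_0+1$, $b\ge a$ and $r\le1$. By Step 4, fix $k$ with $C\,\PP(\xi_k>h_0)\le p/4$. For $u\in(t_0,t_0+\theta)$ we have $\sqrt u-h_0>\sqrt{\eps u}$, so we may choose $b$ with
\[
\eps u<b<(\sqrt u-h_0)^2 .
\]
Since $\sqrt u-\sqrt b>h_0$ and $L^n_{\sigma(u)}\ge\ell_u$, Lemma \ref{Lconv} yields
\[
\limsup_{n\to\infty}\PP\big(\min\nolimits_{A^n_k}L^n_{\sigma(u)}<b\big)\le p/4 .
\]
Let $J=V_n\setminus A^n_k$. When $J$ is non-empty, Lemma \ref{Lelem}(e) bounds $R_n(z^n,J)$ from below, uniformly in $n$. As $u\downarrow t_0$ we have $b\to a$. By Lemma \ref{Lout}, we can therefore fix $u$ close to $t_0$ and $a'<a$ close to $a$ such that, for all $n$,
\[
\PP\big(a'<\min\nolimits_JL^n_{\sigma(u)}\le b\big)\le p/4 .
\]
Together with \eqref{level}, the last two bounds give $\liminf_n\QQ_n(m^n_{\sigma(u)}\ge b)\ge1/2$. But $\sigma(u)\to u$ and $t_n\to t_0$ in $\QQ_n$-probability, while $b>\eps u$ and $u<t_0+\theta$. So for large $n$, with positive $\QQ_n$-probability, $\tau_n(\eps+\delta_n)\le\sigma(u)\le t_n+\theta$. This contradicts the definition of $E_n$.
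\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Suppose that there are graphs $G^n$ and numbers $\delta_n\downarrow0$ with $t^{G^n}_{\bl}(\eps+\delta_n)>(1+\theta)t^{G^n}_{\bl}(\eps-\delta_n)$. Choose $\beta(n)$ so that $w(V_n)=1$, and let $\rho^n$ attain the maximum in $t^{G^n}_{\bl}(\eps+\delta_n)$. By Lemma \ref{Lassum}(a), we may assume parts (i) and (iii) of Assumption \ref{A2}. All the blanket times below are uniformly integrable by Lemma \ref{Ltail}.

If $\pi$ is not a point mass at a point other than $\rho$, then part (ii) holds by Lemma \ref{Lassum}(c). Proposition \ref{Pmain} gives $\EE_{\rho^n}\tau_n(\eps+\delta_n)\le\EE_{\rho^n}\tau_n(\eps-\delta_n)+o(1)$. The last expectation is bounded away from zero by (ii), and we have a contradiction.

Suppose instead that $\pi=\delta_z$. Assumption \ref{A2} holds for the roots $z^n$, and $\EE_{\rho^n}H_{z^n}\le\int R_n(z^n,\cdot)\,d\pi^n\to0$. Choose $\delta_n'\to0$ such that $H_{z^n}/\delta_n'\to0$ in probability. Let $\tau'$ be the $(\eps+\delta_n+\delta_n')$-blanket time of the chain shifted by $H_{z^n}$. With probability tending to one, $H_{z^n}\le\delta'_n\tau'$, and in that case
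\[
m^n_{H_{z^n}+\tau'}\ge(\eps+\delta_n+\delta_n')\tau'\ge(\eps+\delta_n)(H_{z^n}+\tau').
\]
By uniform integrability and Proposition \ref{Pmain},
\[
\EE_{\rho^n}\tau_n(\eps+\delta_n)\le\EE_{z^n}\tau_n(\eps+\delta_n+\delta_n')+o(1)\le\EE_{z^n}\tau_n(\eps-\delta_n)+o(1).
\]
This gives the same contradiction. \qed

\section{Blanket time-scaling and limit laws}\label{Sscal}

\subsection{The limiting local times}\label{Slimit}

Suppose that Assumption \ref{A2}(i) holds. For a finite set $F\subseteq K$, consider the network on $\{x^n:x\in F\}$ whose resistance metric is the restriction of $R_n$. Its conductances satisfy $c_{xy}\le1/R_n(x,y)$, so they are bounded. They are determined by the inverse of the Green matrix, which is linear in $R_n$. Hence they converge to the conductances of a network on $F$ with resistance metric $R|_F$. Thus $R$ is a resistance metric on $K$, and the associated resistance form is regular by compactness \cite{Kig}.

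Let $\nu$ be a probability measure of full support on $K$, taking $\nu=\pi$ if $\pi$ has full support. We use the following facts from \cite[Section 2.1]{CHK}. The Hunt process associated with $(K,R,\nu)$, started from $\rho$, has jointly measurable local times $L^\nu_s(x)$, continuous in $s$. If $p$ is a positive probability measure on a finite set $F\ni\rho$, then
\begin{equation}\label{trace}
L^\nu_s|_F=\mathcal L^p_{p(L^\nu_s)},
\end{equation}
where $\mathcal L^p$ denotes the local times of the chain of the network $(F,R|_F,p)$. Lemma \ref{Lelem}(a) involves only three points and is invariant under time change. It therefore holds for $L^\nu$, and so does \eqref{clock}. In particular, $A_s=\int L_s^\nu\,d\pi$ is finite and continuous, and tends to infinity. Define
\[
L_t(x):=L^\nu_{A^{-1}(t)}(x),\qquad A^{-1}(t):=\inf\{s:A_s>t\}.
\]
If $\pi$ has full support, then $A_s=s$. If $K$ is a point, we set $L_t=t$.

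Let $\mathcal M$ be the space of non-decreasing right-continuous functions from $\mathbb R_+$ to $\mathbb R_+$, with the metric $\int_0^\infty e^{-t}|\arctan f(t)-\arctan g(t)|\,dt$. It is separable, and convergence in it means convergence at every positive continuity point of the limit.

\begin{lemma}\label{Lfdd}
For every finite $F\subseteq K$, $(L^n_\cdot(x^n))_{x\in F}\to(L_\cdot(x))_{x\in F}$ in distribution in $\mathcal M^F$.
\end{lemma}

\begin{proof}
Choose finitely supported $p_k\to\pi$ whose supports contain $F\cup\{\rho\}$. Let $\mathcal L^{n,k}$ be the local times of the network on $\{x^n:x\in\supp p_k\}$ with resistance $R_n$ and weights $p_k$, realized as a trace of the chain on $V_n$. The jump rates converge, so $\mathcal L^{n,k}\to\mathcal L^{p_k}$ in distribution for fixed $k$.

For $x\in F$ we have $L^n_t(x^n)=\mathcal L^{n,k}_{\phi(t)}(x^n)$, where $\phi(t)=\sum_yp_k(y)L^n_t(y^n)$. By \eqref{clock2}, $\phi$ is uniformly close to the identity on compact intervals with high probability, when first $n$ and then $k$ tends to infinity. By \eqref{trace} and \eqref{clock}, $L$ is related to $\mathcal L^{p_k}$ in the same way. A time change within $s$ of the identity on $[0,T]$ moves any element of $\mathcal M$ by $O(s+e^{-T})$. The lemma follows from \cite[Theorem 3.2]{Bil}.
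\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Suppose that Assumption \ref{A2} holds. We wish to apply Lemma \ref{Lcell} to all the balls of a cover at once. A cover by balls of equal radius may be too large for a union bound, so we let the radii vary.

\begin{lemma}\label{Lcover}
For every $c>0$ there is a finite cover of $K$ by open balls $B(x_i,r_i)$, with $x_i\in K$, such that
\[
\sum_ie^{-c/r_i}\le c,\qquad\limsup_{n\to\infty}w(B_n(x_i,r_i))\le h(x_i)+c\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
The Gaussian field on $K$ with increment variances $R/2$ has expected maximum at most $W$ on every finite set. By Talagrand's majorizing measure theorem \cite{Tal}, there is a probability measure $\lambda$ on $K$ with
\[
\sup_{x\in K}\int_0^1\sqrt{\log\big(1/\lambda(B(x,s^2))\big)}\,ds<\infty .
\]
Since $\int_0^1ds/s=\infty$, every $x$ satisfies $\liminf_{r\to0}r\log(1/\lambda(B(x,r)))=0$. We can therefore choose $r_x>0$ with
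\[
\lambda(B(x,r_x/3))\ge e^{-c/(2r_x)},\qquad e^{-c/(2r_x)}\le c,\qquad\limsup_nw(B_n(x,r_x))\le h(x)+c .
\]
Take a finite subcover from the balls $B(x,r_x/3)$. Vitali's covering lemma provides a disjoint subfamily whose threefold enlargements $B(x_i,r_i)$ cover $K$. Then $\sum_ie^{-c/r_i}\le c\sum_i\lambda(B(x_i,r_i/3))\le c$.
\end{proof}

Let $K_0$ be a countable set that contains the centres of these covers for $c=1,1/2,1/3,\dots$. Enlarge it so that $\{(x,h(x)):x\in K_0\}$ is dense in the graph of $h$. This ensures that $K_0$ may be replaced by $K$ when $L$ is jointly continuous. Define
\[
M_t:=\inf_{x\in K_0}\big(\sqrt{L_t(x)}-h(x)\big)_+^2 .
\]
Then $M\in\mathcal M$, and $\tau^h(\eps)=\inf\{t>0:M_t\ge\eps t\}$.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $F_k$ be finite sets increasing to $K_0$. We claim that, for all $s,T>0$,
\begin{equation}\label{approx}
\lim_{k\to\infty}\limsup_{n\to\infty}\PP\Big(\sup_{t\le T}\Big|\sqrt{m^n_t}-\min_{x\in F_k}\big(\sqrt{L^n_t(x^n)}-h(x)\big)_+\Big|>4s\Big)=0 .
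\end{equation}
The upper bound on $\sqrt{m^n_t}$ follows from \eqref{local}, for each fixed $k$. For the lower bound, take the cover of Lemma \ref{Lcover} with $c=1/j\le(s\wedge s^2)/2$. Its centres lie in $F_k$ for large $k$. For large $n$, the sets $B_n(x_i,r_i)$ cover $V_n$, contain $x_i^n$, lie within distance $2r_i$ of $x_i^n$, and satisfy $w(B_n(x_i,r_i))\le h(x_i)+s$. By Lemma \ref{Lcell}, the lower bound fails with probability at most
\[
\PP(\max L^n_T>U)+5\lceil\sqrt U/s\rceil\sum_ie^{-s^2/(2r_i)}\le\PP(\max L^n_T>U)+5\lceil\sqrt U/s\rceil\,c .
\]
Taking $U$ large and then $j$ large proves \eqref{approx}.

By \eqref{approx}, Lemma \ref{Lfdd} and \cite[Theorem 3.2]{Bil}, we have $m^n\to M$ in distribution in $\mathcal M$. By Skorohod's representation theorem we may suppose that the convergence is almost sure.

If $M_t\ge\eps t>0$ and $\delta>0$, then $M_{t'}>(\eps-\delta)t'$ at continuity points $t'$ slightly larger than $t$. Hence $\limsup_n\tau_n(\eps-\delta)\le\tau^h(\eps)$. Conversely, if $t\in(0,\infty)$ is a limit point of $\tau_n(\eps)$, then $M_{t'}\ge\eps t$ at all continuity points $t'>t$. By right-continuity, $\tau^h(\eps)\le t$.

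The variables $\tau_n(\eps)$ are tight in $(0,\infty)$. Since the sequence $\delta_n$ in Proposition \ref{Pmain} is arbitrary,
\begin{equation}\label{equi}
\lim_{\delta\to0}\limsup_{n\to\infty}\PP\big(\tau_n(\eps+\delta)-\tau_n(\eps-\delta)>\theta\big)=0\qquad\text{for every }\theta>0 .
\end{equation}
It follows that $\tau_n(\eps)\to\tau^h(\eps)$ in probability under the coupling, for every $\eps$. This gives joint convergence in distribution. Convergence of moments follows from Lemma \ref{Ltail}. Passing to the limit in \eqref{equi} shows that $\tau^h$ is a.s.\ continuous at $\eps$.
\end{proof}

\subsection{Proof of Corollary \ref{C4}}

We first show that a positive value of $h$ at a single point already changes the limit law.

\begin{lemma}\label{Lnec}
In the setting of Corollary \ref{C4}, let $\tau=\tau_{\bl}(\eps)$. For every $x\in K$ and $c>0$,
\[
\PP_\rho\big(\tau<\infty,\ \sqrt{L_\tau(x)}<\sqrt{\eps\tau}+c\big)>0 .
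\]
\end{lemma}

\begin{proof}
Marcus and Rosen \cite{MR} proved that joint continuity of the local times is equivalent to continuity of the Gaussian process whose covariance is the $1$-potential density. With $\mathcal E$ the resistance form, that process has increment variances
\[
\sup_f\frac{(f(y)-f(y'))^2}{\mathcal E(f,f)+\pi(f^2)}\ge\frac{R(y,y')}{1+D},
\]
where $D$ is the diameter of $K$; here we used $\mathrm{Var}_\pi f\le D\,\mathcal E(f,f)$. By Gaussian comparison, the field $\eta$ on $K$ pinned at $x$ has a continuous version. Thus $\PP(\sup|\eta|\le\gamma/4)>0$ for every $\gamma>0$. The identity \eqref{RK} extends to $K$ by \eqref{trace} and continuity.

Fix $0<\gamma<c\sqrt{1-\eps}/3$. Let $b=c^2/2$ and $\varsigma=\sigma_x(b)$. Let $\sigma(u)$ be the inverse local time at $x$ of the process shifted by $\varsigma$, and let $\ell_u$ be the local times of the shifted process at time $\sigma(u)$. These are independent of $\varsigma$. By \eqref{RK},
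\[
\liminf_{u\to\infty}\PP\big(\min\nolimits_K\ell_u\ge u-\gamma\sqrt u\big)\ge\PP(\sup|\eta|\le\gamma/4)>0 .
\]
The L\'evy process $\Xi_u=u-\eps\sigma(u)$ has mean $(1-\eps)u$. By time reversal, $\sup_{v\le u}\Xi_v-\Xi_u$ has the law of $-\inf_{v\le u}\Xi_v$, and so is tight. For large $u$, therefore, the following hold together with positive probability:
\[
\min_K\ell_u\ge u-\gamma\sqrt u,\qquad\sup_{v\le u}\Xi_v\le\Xi_u+\gamma\sqrt u,\qquad\Xi_u\ge(1-\eps)u/2 .
\]
The inverse local time at $x$ has jumps, so the support of $\varsigma$ contains an infinite arithmetic progression. By independence, for large $u$ we can require in addition that
\[
\Xi_u-2\gamma\sqrt u\le\eps\varsigma\le\Xi_u-\gamma\sqrt u ,
\]
and keep a positive probability.

On this event $\min\ell_u\ge\eps(\varsigma+\sigma(u))$, so $\tau\le\varsigma+\sigma(u)$. If $\tau\le\varsigma$, then $L_\tau(x)\le b<c^2$. Otherwise, for large $u$,
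\[
L_\tau(x)-\eps\tau\le b+\sup_{v\le u}\Xi_v-\eps\varsigma\le b+3\gamma\sqrt u,\qquad\eps\tau\ge(1-\eps)u/4 .
\]
Hence $\sqrt{L_\tau(x)}-\sqrt{\eps\tau}\le(b+3\gamma\sqrt u)/\sqrt{(1-\eps)u}$, which is less than $c$ for large $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
The diameters converge to a positive limit, so $w(V_n)$ is bounded away from zero. Assume (c). For large $n$, the set $V_n$ is covered by boundedly many balls with $w\le1$, so $w(V_n)$ is also bounded above. By Lemma \ref{Lassum}(c), Assumption \ref{A2} holds with $h=0$, and Theorem \ref{T3} gives (b). Clearly (b) implies (a).

Suppose that (c) fails. Along a subsequence there are $c>0$, vertices $y_n\to x\in K$ and radii $r_n\to0$ with $w(B_n(y_n,r_n))\ge c$. If $w(V_n)$ is unbounded along it, then (a) fails by Lemma \ref{Lassum}(b), since $\PP_\rho(\tau_{\bl}(\eps)<\infty)>0$.

Otherwise Assumption \ref{A2} holds along a further subsequence, with $h(x)\ge c$, and $\tau_n(\eps)\to\tau^h(\eps)$ in distribution along it. We have $\tau^h(\eps)\ge\tau_{\bl}(\eps)>0$, and by continuity the infimum defining $\tau^h(\eps)$ is attained. Lemma \ref{Lnec} shows that $\tau^h(\eps)>\tau_{\bl}(\eps)$ with positive probability. The two laws therefore differ, for every $\eps$, and (a) fails.
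\end{proof}

\subsection{Discrete-time walks}\label{Sdisc}

Suppose that Assumption \ref{A2} holds and that $\alpha(n)\log|V_n|=o(\min_x\mu_x)$. Realize the discrete-time walk as the sequence of steps of the continuous-time one. Put $\kappa_x=\mu_x/\alpha(n)$. Let $N_t(x)$ be the number of visits to $x$ completed by the rescaled time $t$, and let $k(t)=\sum_xN_t(x)$.

The quantity $\kappa_xL^n_t(x)$ lies between the sums of the first $N_t(x)$ and the first $N_t(x)+1$ unit exponential holding times at $x$. For fixed $s,U>0$, a maximal Chernoff bound shows that the first $\lceil2U\kappa_x\rceil$ of these sums all lie within $s\kappa_x$ of their means, except with probability at most $2e^{-c(s,U)\kappa_x}$. A union bound over $x$ and the tightness of $\max L^n_T$ give
\[
\sup_{t\le T}\max_{x\in V_n}\big|L^n_t(x)-N_t(x)/\kappa_x\big|\to0\qquad\text{in probability.}
\]
Averaging over $\pi^n$ shows that $\sup_{t\le T}|t-k(t)/\beta(n)|\to0$ as well.

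The rescaled cover times are bounded away from zero in probability. So, for each $\delta>0$ and with probability tending to one, the rescaled discrete $\eps$-blanket time lies between $\tau_n(\eps-\delta)-\delta$ and $\tau_n(\eps+\delta)+\delta$. By \eqref{equi}, it differs from $\tau_n(\eps)$ by $o(1)$ in probability. Lemma \ref{Lassum}(b) transfers by the law of large numbers. Hence the distributional statements of Theorem \ref{T3} and Corollary \ref{C4} hold in discrete time.

\section{Examples}\label{Sex}

\subsection{Fractals and critical random graphs}

Theorem \ref{T1} applies to deterministic limits. For instance, the local times on the Sierpi\'nski gasket graphs converge with $\beta(n)=5^n$ \cite{Cro15}. Hence $5^{-n}\tau^{G^n}_{\bl}(\eps)$ converges in distribution, for every $\eps\in(0,1)$, to the blanket time of Brownian motion on the gasket.

For random graphs, Proposition \ref{Pcross} holds for each realization of the limit that has jointly continuous local times, and the rest of the proof of Theorem \ref{T1} is pathwise. Annealed convergence of blanket times thus follows whenever Assumption \ref{A1} holds for every $T$ under a coupling of graphs and walks. No scaling property of the limit is needed. Convergence of local times is known for critical Galton--Watson trees, the critical Erd\H{o}s--R\'enyi graph and the critical configuration model; see \cite{And,Noda1,Noda2}.

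\subsection{A path with many leaves}

Fix $c>0$. Attach $\lceil e^{cn}\rceil$ leaves to each vertex of a path of length $n$, give all edges unit weight, root the graph at an end of the path, and take $\alpha(n)=1/n$. The limit is $[0,1]$ with Lebesgue measure, whose process is reflecting Brownian motion with generator $d^2/dx^2$.

The increments of $\eta$ along the leaf edges are independent with variance $1/(2n)$. So $w(B_n(x,r))=\sqrt c+O(\sqrt r)+o(1)$, and $h\equiv\sqrt c$. By Theorem \ref{T3}, the rescaled continuous-time blanket times converge to
\[
\inf\Big\{t>0:\min_{[0,1]}\sqrt{L_t}\ge\sqrt{\eps t}+\sqrt c\Big\}.
\]
This is almost surely larger than the blanket time of the limiting Brownian motion.

\subsection{Graphs with small hitting times}

Suppose that the maximal mean hitting time of $G^n$ is $o(t_{\cov}^{G^n})$, and take $\beta(n)=t^{G^n}_{\cov}$. Then $K$ is a point and $L_t=t$. Zhai's asymptotic formula for the cover time \cite{Zhai} says that $w(V_n)\to1$, so $h=1$. Theorem \ref{T3} gives, from any starting points,
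\[
\frac{\tau^{G^n}_{\bl}(\eps)}{t^{G^n}_{\cov}}\longrightarrow\frac1{(1-\sqrt\eps)^2}
\]
in probability and in mean. This case can also be obtained directly by the methods of \cite{Ding,DLP,Zhai}. It shows that the concentrated regime and the regime studied in \cite{And} are instances of the same limit law.

\begin{thebibliography}{99}

\bibitem{And} G.~Andriopoulos. Convergence of blanket times for sequences of random walks on critical random graphs. \emph{Combin. Probab. Comput.}, 32, 2023. Numbering refers to the October 2018 version, arXiv:1810.07518.

\bibitem{ACMM} G.~Andriopoulos, D.~A. Croydon, V.~Margarint and L.~M\'enard. On the cover time of Brownian motion on the Brownian continuum random tree. arXiv:2410.03922.

\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

\bibitem{Cro15} D.~A. Croydon. Moduli of continuity of local times of random walks on graphs in terms of the resistance metric. \emph{Trans. London Math. Soc.}, 2, 2015.

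\bibitem{CHK} D.~A. Croydon, B.~M. Hambly and T.~Kumagai. Time-changes of stochastic processes associated with resistance forms. \emph{Electron. J. Probab.}, 22, 2017.

\bibitem{Ding} J.~Ding. Asymptotics of cover times via Gaussian free fields: bounded-degree graphs and general trees. \emph{Ann. Probab.}, 42, 2014.

\bibitem{DLP} J.~Ding, J.~R. Lee and Y.~Peres. Cover times, blanket times, and majorizing measures. \emph{Ann. of Math.}, 175, 2012.

\bibitem{EKMRS} N.~Eisenbaum, H.~Kaspi, M.~B. Marcus, J.~Rosen and Z.~Shi. A Ray--Knight theorem for symmetric Markov processes. \emph{Ann. Probab.}, 28, 2000.

\bibitem{IN} K.~It\^o and M.~Nisio. On the oscillation functions of Gaussian processes. \emph{Math. Scand.}, 22, 1968.

\bibitem{Kig} J.~Kigami. Resistance forms, quasisymmetric maps and heat kernel estimates. \emph{Mem. Amer. Math. Soc.}, 216, 2012.

\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

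\bibitem{Lupu} T.~Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.}, 44, 2016.

\bibitem{MR} M.~B. Marcus and J.~Rosen. Sample path properties of the local times of strongly symmetric Markov processes via Gaussian processes. \emph{Ann. Probab.}, 20, 1992.

\bibitem{Noda1} R.~Noda. Convergence of local times of stochastic processes associated with resistance forms. arXiv:2305.13224.

\bibitem{Noda2} R.~Noda. Scaling limits of discrete-time Markov chains and their local times on electrical networks. arXiv:2405.01871.

\bibitem{Tal} M.~Talagrand. Regularity of Gaussian processes. \emph{Acta Math.}, 159, 1987.

\bibitem{WZ} P.~Winkler and D.~Zuckerman. Multiple cover time. \emph{Random Structures Algorithms}, 9, 1996.

\bibitem{Zhai} A.~Zhai. Exponential concentration of cover times. \emph{Electron. J. Probab.}, 23, 2018.

\end{thebibliography}

\end{document}
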